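\documentclass[letterpaper,english]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ds}{\delta\sigma}

\begin{document}

\title{Black hole entropy and the lifetime of mean field evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In spin models of black hole holography, an infalling laboratory obeys ordinary quantum mechanics for as long as a mean field approximation holds. This time has been identified with the scrambling time, of order $\log N$. We bound it for arbitrary pair interactions of strength $J/N$ and arbitrary black hole states. Mean field theory holds until a time of order $J^{-1}\sqrt{N/\kappa}\,\log(1+\kappa/\gamma)$, where $\kappa$ measures how far the entropy of the black hole lies below its maximum and $\gamma$ measures its initial correlations. Explicit models attain this time over the whole range of both parameters. For typical states it is of order $\sqrt N$, and a logarithmic breakdown requires a nearly extensive entropy deficit.
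\end{abstract}
\maketitle

\section{Introduction}

A holographic theory describes a black hole as a finite quantum system with highly nonlocal interactions. An observer who falls in expects instead to evolve under a local bulk Hamiltonian, and the two descriptions can only agree for a limited time. Lowe and Thorlacius \cite{LT16,LT17} proposed that the bulk Hamiltonian is the mean field Hamiltonian of the holographic system. They studied this idea in models of $N$ spins with pair interactions of strength $J/N$, where their central estimate for an infalling laboratory is
\begin{equation}
D(t)\equiv\left\Vert \rho_{lab}(t)-\rho_{lab}^{MF}(t)\right\Vert _{1}\lesssim\frac{1}{N}\,e^{cJt}\,.\label{eq:old}
\end{equation}
This protects the laboratory up to the scrambling time $J^{-1}\log N$ \cite{Sekino}. From numerical results with $N\leq14$ they further argued in \cite{LT17} that typical black hole states come close to saturating \eqref{eq:old}.

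Here we obtain a form of this estimate that applies to every black hole state and gives the optimal timescale. Our strategy is to use a quantity that unitary evolution cannot change, the purity of the black hole. Fluctuations about a mean field grow by feeding on the polarization of the spins, and a state of high entropy can never build up much polarization. The growth rate in \eqref{eq:old} should therefore fall as the entropy approaches its maximum.

The black hole consists of spin $1/2$ sites $j=1,\dots,N$, and the laboratory is a site $j=0$ of any finite dimension $d$. The Hamiltonian is
\begin{equation}
H=\sum_{j}H_{j}+\sum_{j<k}H_{jk}\,,\qquad\Vert H_{jk}\Vert\leq J/N\,.\label{eq:model}
\end{equation}
The onsite terms are arbitrary, the couplings need not be uniform, and all terms may depend piecewise continuously on time. The laboratory starts in a pure state $|\phi\rangle$ and the black hole in an arbitrary density matrix $\rho$. As in \cite{LT16,LT17}, the mean field states $\rho_{j}^{MF}$ start from the one-site marginals and evolve under
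\begin{equation}
H_{j}^{MF}=H_{j}+\sum_{k\neq j}\Tr_{k}\left(H_{jk}\,\rho_{k}^{MF}\right).\label{eq:mf}
\end{equation}
Throughout, $C$ and $c$ are positive numerical constants that may change from line to line, and $\asymp$ means equality up to such constants. None of them depends on $N$, $d$, the Hamiltonian or the state.

Two numbers characterize the black hole state. The first is
\begin{equation}
\kappa=1+\log\left(2^{N}\Tr\rho^{2}\right),
\end{equation}
which is one plus the deficit of the second R\'enyi entropy from its maximum $N\log2$. For the second, let $\vec{m}_{j}$ be the initial Bloch vector of spin $j$, put $\ds_{j}^{a}=\sigma_{j}^{a}-m_{j}^{a}$, and write $\Vert O\Vert_{\rho}^{2}=\Tr(\rho\,O^{\dagger}O)$. Define
\begin{equation}
W_{r}(\rho)=\max_{T}\Big\Vert\sum T_{k_{1}\dots k_{r}}^{b_{1}\dots b_{r}}\,\ds_{k_{1}}^{b_{1}}\cdots\ds_{k_{r}}^{b_{r}}\Big\Vert_{\rho}\,,\qquad\gamma=1+\frac{W_{2}(\rho)}{N}\,.\label{eq:W}
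\end{equation}
The sum runs over all axes and over distinct black hole sites, the entries of $T$ range over $[-1,1]$, and $W_{0}=1$. Thus $\gamma$ measures the collective fluctuations of the spins relative to those of independent spins. We will see that $\gamma\leq C$ for product states and $\gamma\leq C\kappa$ for all states.

Our main result is that for every Hamiltonian \eqref{eq:model}, every $|\phi\rangle$ and $\rho$, and all $t\geq0$,
\begin{equation}
D(t)\leq C\gamma\,\frac{J^{2}t^{2}}{N}\,\exp\left(CJt\sqrt{\frac{\kappa}{N}}\right).\label{eq:main}
\end{equation}
It follows that $D$ cannot reach a given threshold $D_{0}\leq1$ before the time $cD_{0}t_{*}$, where
\begin{equation}
t_{*}=\frac{1}{J}\sqrt{\frac{N}{\kappa}}\,\log\left(1+\frac{\kappa}{\gamma}\right).\label{eq:tstar}
\end{equation}
For product states with $\kappa\asymp N$ we recover \eqref{eq:old}. For a maximally mixed black hole $t_{*}\asymp\sqrt{N}/J$, so typical states are far from saturating \eqref{eq:old} at large $N$. In between lies, for example, a maximally mixed black hole in which $n\geq1$ spins have been replaced by pure ones. For it $Jt_{*}\asymp\sqrt{N/n}\,\log(1+n)$.

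We also show that \eqref{eq:tstar} cannot be improved. Given any $1\leq\gamma_{0}\leq\kappa_{0}\leq N$, we construct a time independent Hamiltonian \eqref{eq:model} and a state with $\kappa\asymp\kappa_{0}$ and $\gamma\asymp\gamma_{0}$, for which
\begin{equation}
\min_{|\xi\rangle}\big\Vert\rho_{lab}(t)-|\xi\rangle\langle\xi|\big\Vert_{1}\geq c\qquad\text{at some time }t\leq Ct_{*}\,.\label{eq:sharp}
\end{equation}
The state is a product state when $\gamma_{0}=1$. Since the laboratory has become mixed, no other choice of local Hamiltonian could do better than mean field theory in these models.

Bounds of the type \eqref{eq:old} go back to Lashkari et al. \cite{Lashkari}, who applied Lieb-Robinson estimates to pure product states. For identical particles in mixed states, trace distance bounds of order $1/N$ were proved in \cite{PPS}, and fidelity bounds were obtained by purification in \cite{LW}. The growth rates in these works do not vanish for maximally mixed spins. At the other extreme, Yin and Lucas \cite{YL} proved that at exactly infinite temperature the models \eqref{eq:model} need a time of order $\sqrt{N}$ to scramble. Their Hilbert-Schmidt argument is the basis of our treatment of that case. Both timescales are also familiar from particular models of neutrino oscillations \cite{FL,Roggero}.

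The closest result we know is Theorem 3 of Guo, Liang and Wang \cite{GLW}, a quantum version of the relative entropy method of \cite{JW} (see also \cite{AC}). Its growth rate involves a commutator with the logarithm of the one-site state, so the factor $\sqrt{\kappa/N}$ is implicit there for identical, weakly polarized spins. That theorem requires uniform couplings, a permutation symmetric state and a one-site state of full rank, which excludes a pure laboratory, and it yields trace distances of order $N^{-1/2}$. The bound \eqref{eq:main} has none of these restrictions. It is of order $1/N$ for product states, and its rate is fixed by the total entropy however that entropy is distributed among the spins. To our knowledge the timescale \eqref{eq:tstar} and its optimality are new.

We begin with typical states, where the argument is short and can be compared with an exact solution. We then prove \eqref{eq:main} and \eqref{eq:sharp}, and close with the implications for black holes.

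\section{Decoherence in typical states}

\subsection{Comparing the two evolutions}

We first derive an inequality that is used throughout. Work in a rotating frame in which the mean field state of the laboratory stays equal to $|\phi\rangle$. Write the Hamiltonian in this frame as $H'+V$, where $H'$ acts on the black hole alone. Let $\Phi$ be a purification of $\rho$, and let $\Phi(t)$ and $\rho(t)$ denote their evolution under $H'$ only. Set
\[
v(s)=\max_{\Vert\xi\Vert\leq1}\Vert V(s)\,\xi\otimes\Phi(s)\Vert\,,\qquad w(s)=\left\Vert \Tr_{bh}\,V(s)\rho(s)\right\Vert ,
\]
where $\xi$ is a laboratory vector. If $U$ is the exact propagator, Duhamel's formula gives
\begin{equation}
U(t,s)\,\xi\otimes\Phi(s)-\xi\otimes\Phi(t)=-i\int_{s}^{t}ds'\,U(t,s')V(s')\,\xi\otimes\Phi(s')\,,\label{eq:duhamel}
\end{equation}
which has norm at most $\int_{s}^{t}v$. Let $\chi$ be this vector for $\xi=\phi$ and $s=0$. For a Hermitian laboratory operator $O$ with $\Vert O\Vert\leq1$,
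\[
\Tr\,O\left(\rho_{lab}(t)-|\phi\rangle\langle\phi|\right)=2\,\mathrm{Re}\,\langle O\phi\otimes\Phi(t)|\chi\rangle+\langle\chi|O|\chi\rangle\,.
\]
The last term is at most $(\int_{0}^{t}v)^{2}$. In the first term we insert the integral for $\chi$ and replace $U(t,s)^{\dagger}\,O\phi\otimes\Phi(t)$ by $O\phi\otimes\Phi(s)$. By \eqref{eq:duhamel} the two vectors differ by at most $\int_{s}^{t}v$. The first term is therefore at most $2\int_{0}^{t}ds\,\big(w(s)+v(s)\int_{s}^{t}v\big)$. Maximizing over $O$,
\begin{equation}
D(t)\leq2\int_{0}^{t}w\,ds+2\left(\int_{0}^{t}v\,ds\right)^{2}.\label{eq:compare}
\end{equation}

\subsection{Old and young black holes}

An old black hole is modeled by $\rho=2^{-N}\openone$, which no choice of $H'$ can change. The mean field Hamiltonian of the laboratory is then $2^{-N}\Tr_{bh}H$, up to a constant. Subtracting it leaves $w=0$ and $v^{2}=\Vert2^{-N}\Tr_{bh}V^{2}\Vert$. In the model \eqref{eq:model} we may take $V=\sum_{k,a}B_{k}^{a}\sigma_{k}^{a}$ with $B_{k}^{a}=\frac{1}{2}\Tr_{k}(H_{0k}\sigma_{k}^{a})$. Since $\sum_{a}(B_{k}^{a})^{2}\leq\frac{1}{2}\Tr_{k}H_{0k}^{2}\leq J^{2}/N^{2}$, we have $v^{2}\leq J^{2}/N$, and so at all times
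\begin{equation}
D(t)\leq\frac{2J^{2}t^{2}}{N}\,.\label{eq:oldbh}
\end{equation}
Only the size of $v$ mattered here. In the four-spin model of \cite{Tong} the variance of $H$ is of order one, and on average a fraction of order $1/N$ of it involves the laboratory. The early time law $D\sim t^{2}/N$ observed there is thus an upper bound at all times, up to a constant.

A young black hole is modeled by a Haar random pure state $\psi$. We follow the usual typicality argument \cite{PSW}. For any operator $O$, the variance of $\langle\psi|O|\psi\rangle$ is at most $2^{-N}\Vert O\Vert^{2}$. Summing this over an orthogonal basis of $d^{2}$ laboratory unitaries shows that $\rho_{lab}(t)$ differs from its value for the old black hole by at most $d\,2^{-N/2}$ in mean trace norm. Mean field evolution preserves each $|\vec{m}_{k}|$, whose average over $\psi$ is at most $\sqrt{3}\,2^{-N/2}$. The two mean field Hamiltonians of the laboratory differ by at most $(J/N)\sum_{k}|\vec{m}_{k}|$. Altogether,
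\begin{equation}
\mathbb{E}_{\psi}\,D(t)\leq\frac{2J^{2}t^{2}}{N}+(d+4Jt)\,2^{-N/2}\,.\label{eq:youngbh}
\end{equation}

\subsection{The infinite-range Heisenberg model}

The numerical work in \cite{LT17} used the Hamiltonian $-(J/N)\sum_{i,j}\vec{s}_{i}\cdot\vec{s}_{j}$. With a single laboratory spin this is the uniform central spin model, whose solution is well known (see for instance \cite{BS}). We recall it for an old black hole. A multiplet of total spin $S$, which occurs with probability $p_{S}$, couples with the laboratory to spins $S\pm\frac{1}{2}$. These have weights $(S+1)/(2S+1)$ and $S/(2S+1)$ and are split in energy by $(2S+1)J/N$. The laboratory undergoes a depolarizing channel, with
\[
D(t)=\sum_{S}p_{S}\,\frac{8S(S+1)}{3(2S+1)^{2}}\left(1-\cos\frac{(2S+1)Jt}{N}\right).
\]
At large $N$, the ratio $2S/\sqrt{N}$ is distributed as the length of a standard Gaussian vector in three dimensions. At fixed $\tau=Jt/\sqrt{N}$ one obtains the Kubo-Toyabe form \cite{KT},
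\[
D\to\frac{2}{3}\left(1-(1-\tau^{2})\,e^{-\tau^{2}/2}\right).
\]

This has the features reported in \cite{LT17}. At early times $ND\to J^{2}t^{2}$ is independent of $N$, and later the laboratory comes close to maximal mixing and then partly recovers. However, the minimum of the purity is at $Jt=\sqrt{3N}$. Small systems cannot distinguish this scaling from a logarithm. Indeed the fit $-1.70+4.26\log N$ given in \cite{LT17} agrees with $2.55\sqrt{N}$ to within one percent for $8\leq N\leq14$. We make no attempt to match the prefactor, which depends on the normalization and on the size of the laboratory.

\section{Mean field theory at finite entropy deficit}

\subsection{The fluctuation Hamiltonian}

For a general state, pass to the frame that rotates with $\sum_{j}H_{j}^{MF}$. All mean field states are then constant, and the norms of the pair terms are unchanged. Expand each pair term in the operators $\openone$ and $\ds_{j}^{a}$. The subtraction of \eqref{eq:mf} removes the onsite terms and everything that is linear in the fluctuations. Up to a multiple of the identity, what remains is $H'+V$ with
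\begin{equation}
H'=\sum_{1\leq j<k}\sum_{a,b}K_{jk}^{ab}(t)\,\ds_{j}^{a}\ds_{k}^{b}\,,\qquad V=\sum_{k\geq1}\sum_{a}A_{k}^{a}(t)\,\ds_{k}^{a}\,.\label{eq:fluct}
\end{equation}
Here $K_{jk}^{ab}=\frac{1}{4}\Tr(H_{jk}\sigma_{j}^{a}\sigma_{k}^{b})$ and $A_{k}^{a}=B_{k}^{a}-\langle\phi|B_{k}^{a}|\phi\rangle$, both evaluated in the rotating frame. Hence $|K_{jk}^{ab}|\leq J/N$ and $\Vert A_{k}^{a}\Vert\leq2J/N$. The state $\rho(t)$ generated by $H'$ has the same purity as $\rho$. In $W_{r}(\rho(t))$ we keep the centering vectors $\vec{m}_{j}$ at their initial values.

A spin with Bloch vector $\vec{m}$ has von Neumann entropy at most $\log2-|\vec{m}|^{2}/2$. This entropy is subadditive and is at least the second R\'enyi entropy, so $\sum_{j}|\vec{m}_{j}|^{2}\leq2\kappa$. Therefore
\begin{equation}
\bar{m}\equiv\sum_{j}|\vec{m}_{j}|\leq\sqrt{2\kappa N}\,.\label{eq:mbar}
\end{equation}
We also need two elementary bounds, valid in any state,
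\begin{equation}
W_{1}\leq6N\,,\qquad W_{1}^{2}\leq W_{2}+12N\,.\label{eq:W1}
\end{equation}
The second follows by squaring a linear form and separating the terms in which the two sites coincide.

\subsection{Collective operators in states of low purity}

The key estimate says that, inside a collective operator, summing over the site of one Pauli matrix costs a factor $\sqrt{\kappa N}$ in place of $N$. Precisely, let $\varrho$ be any state with $2^{N}\Tr\varrho^{2}\leq e^{\kappa}$, let the centering vectors obey \eqref{eq:mbar}, and let $r=0,1$ or $2$. Then for all coefficients $T$ in $[-1,1]$,
\begin{equation}
\Big\Vert\sum T_{jk_{1}\dots k_{r}}^{ab_{1}\dots b_{r}}\,\sigma_{j}^{a}\,\ds_{k_{1}}^{b_{1}}\cdots\ds_{k_{r}}^{b_{r}}\Big\Vert_{\varrho}\leq C\sqrt{\kappa N}\left(W_{r}(\varrho)+N^{r/2}\right),\label{eq:key}
\end{equation}
where the sites $j,k_{1},\dots,k_{r}$ are distinct.

To prove this we reduce it to a statement about commuting variables, using the standard decoupling device of a random partition \cite{dlPG}. By the triangle inequality we may fix the axes $a,b_{1},\dots,b_{r}$. Give each site one of the colors $0,\dots,r$ independently and uniformly. Keep only the terms in which $j$ has color $0$ and each $k_{i}$ has color $i$. Every term survives with the same probability $(r+1)^{-(r+1)}$, so it suffices to bound the restricted sum $F$ for each coloring.

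Each site now enters $F$ along a single axis, determined by its color. Measure every spin along its axis, and let $P(x)$ be the distribution of the outcomes $x\in\{\pm1\}^{N}$ in the state $\varrho$. Then
\[
F=\sum_{j\text{ of color }0}x_{j}f_{j}\,,\qquad\Vert F\Vert_{\varrho}^{2}=\mathbb{E}_{P}F^{2}\,,
\]
where $f_{j}$ depends only on sites of the other colors and is one of the forms in the definition of $W_{r}$. With $g^{2}=\sum_{j}f_{j}^{2}$ we have $\mathbb{E}_{P}\,g^{2}\leq NW_{r}(\varrho)^{2}$.

Split the average according to whether $|F|\leq yg$, for a threshold $y$ to be chosen. Let $\mathbb{E}_{0}$ be the uniform average over $x$. Since $\sum_{x}P(x)^{2}\leq\Tr\varrho^{2}$, the Cauchy-Schwarz inequality gives
\begin{equation}
\mathbb{E}_{P}F^{2}\leq y^{2}NW_{r}(\varrho)^{2}+e^{\kappa/2}\left(\mathbb{E}_{0}\left[F^{4}\,1_{|F|>yg}\right]\right)^{1/2}.\label{eq:split}
\end{equation}
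Under $\mathbb{E}_{0}$, with the other colors held fixed, $F$ is a sum of independent random signs with variance $g^{2}$. Its eighth moment is at most the Gaussian value $105g^{8}$, and by Hoeffding's inequality $|F|>yg$ has probability at most $2e^{-y^{2}/2}$. Using Cauchy-Schwarz again,
\[
\mathbb{E}_{0}\left[F^{4}\,1_{|F|>yg}\right]\leq15\,e^{-y^{2}/4}\,\mathbb{E}_{0}\,g^{4}\,.
\]

It remains to bound $\mathbb{E}_{0}\,g^{4}$. Expanding $f_{j}$ in orthonormal monomials in $x$ gives $\mathbb{E}_{0}f_{j}^{2}\leq(N+\bar{m}^{2})^{r}\leq(3\kappa N)^{r}$. Bonami's lemma \cite{OD} states that $\mathbb{E}_{0}f^{4}\leq9^{r}(\mathbb{E}_{0}f^{2})^{2}$ for a polynomial $f$ of degree at most $r$. Hence
\[
(\mathbb{E}_{0}\,g^{4})^{1/2}\leq\sum_{j}(\mathbb{E}_{0}f_{j}^{4})^{1/2}\leq N(9\kappa N)^{r}\,.
\]
Choose $y^{2}=12\kappa$. The last term in \eqref{eq:split} is then at most $4e^{-\kappa}N(9\kappa N)^{r}$. Since $\kappa^{r}e^{-\kappa}\leq1$,
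\[
\mathbb{E}_{P}F^{2}\leq12\kappa NW_{r}(\varrho)^{2}+4\cdot9^{r}N^{r+1}\,,
\]
which proves \eqref{eq:key}.

We can now verify the range of $\gamma$. Write the first factor in \eqref{eq:W} as $\sigma-m$ and use \eqref{eq:mbar}. The case $r=0$ of \eqref{eq:key} gives $W_{1}(\rho)\leq C\sqrt{\kappa N}$, and the case $r=1$ then gives $W_{2}(\rho)\leq C\kappa N$. Thus $\gamma\leq C\kappa$. In a product state, terms of a quadratic form that belong to different pairs of sites are orthogonal, so $W_{2}\leq CN$ and $\gamma\leq C$.

\subsection{Growth of fluctuations}

Let $Q$ be any of the quadratic forms in the definition of $W_{2}$. Integrating its Heisenberg equation gives
\begin{equation}
\Vert Q\Vert_{\rho(t)}\leq\Vert Q\Vert_{\rho}+\int_{0}^{t}ds\,\big\Vert[H'(s),Q]\big\Vert_{\rho(s)}\,.\label{eq:heis}
\end{equation}
A term of $H'$ and a term of $Q$ that share exactly one site contribute
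\[
[\ds_{j}^{a}\ds_{k}^{b},\ds_{j}^{c}\ds_{l}^{e}]=[\sigma_{j}^{a},\sigma_{j}^{c}]\,\ds_{k}^{b}\ds_{l}^{e}\,.
\]
A commutator of Pauli matrices is a multiple of a Pauli matrix. These contributions therefore add up to $iCJ/N$ times an operator of the form \eqref{eq:key} with $r=2$. Terms that share both sites contribute
\[
[\ds_{j}^{a}\ds_{k}^{b},\ds_{j}^{c}\ds_{k}^{e}]=\tfrac{1}{2}[\sigma_{j}^{a},\sigma_{j}^{c}]\{\ds_{k}^{b},\ds_{k}^{e}\}+\tfrac{1}{2}\{\ds_{j}^{a},\ds_{j}^{c}\}[\sigma_{k}^{b},\sigma_{k}^{e}]\,.
\]
Each anticommutator is a combination of $\openone$ and the $\ds$ on its site, with bounded real coefficients. These contributions add up to $iCJ/N$ times the sum of a form with $r=1$ and $N$ times a form with $r=0$.

Because the purity is conserved, \eqref{eq:key} applies to $\rho(s)$ with the same $\kappa$ at all times. Together with $W_{1}\leq6N$ it gives
\[
\big\Vert[H'(s),Q]\big\Vert_{\rho(s)}\leq\lambda\left(W_{2}(\rho(s))+N\right),\qquad\lambda=CJ\sqrt{\kappa/N}\,.
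\]
We maximize \eqref{eq:heis} over $Q$ and apply Gronwall's inequality to find
\begin{equation}
W_{2}(\rho(t))+N\leq\gamma N\,e^{\lambda t}\,.\label{eq:growth}
\end{equation}

We also need the drift of the average spins, $\Delta(t)=\sum_{j,a}|\Tr\rho(t)\ds_{j}^{a}|$, which vanishes at $t=0$. For any choice of signs, the commutator $i[H',\sum_{j,a}\pm\sigma_{j}^{a}]$ is a sum of terms $\sigma_{j}^{b}\ds_{k}^{c}$ with $j\neq k$ and real coefficients of size at most $CJ/N$. Writing $\sigma_{j}^{b}=m_{j}^{b}+\ds_{j}^{b}$, its expectation value is at most $C(J/N)(\bar{m}\Delta+W_{2})$. We use \eqref{eq:mbar} and \eqref{eq:growth}, enlarging the constant in $\lambda$ if necessary. This gives $\Delta(t)\leq\int_{0}^{t}ds\,(\lambda\Delta+CJ\gamma e^{\lambda s})$, and hence
\begin{equation}
\Delta(t)\leq CJ\gamma\,t\,e^{\lambda t}\,.\label{eq:drift}
\end{equation}

\subsection{The trace distance}

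We now evaluate the two terms in \eqref{eq:compare}. From \eqref{eq:fluct}, $w\leq(2J/N)\Delta$. To bound $v$ independently of $d$ we use the little Grothendieck inequality \cite{Rietz}. It states that for a real positive semidefinite matrix $\Gamma$ and real vectors $z_{I}$ of length at most one,
\[
\sum_{I,I'}\Gamma_{II'}\,z_{I}\cdot z_{I'}\leq\frac{\pi}{2}\max_{s_{I}=\pm1}\sum_{I,I'}\Gamma_{II'}\,s_{I}s_{I'}\,.
\]
Take $I=(k,a)$ and $\Gamma_{II'}=\mathrm{Re}\,\Tr\,\rho(s)\,\ds_{I}\ds_{I'}$, for which the maximum on the right is at most $W_{1}^{2}$. The vectors $A_{I}\xi$ have length at most $2J/N$. Applying the inequality separately to their real and imaginary parts in a fixed basis, we obtain
\[
v(s)\leq\frac{6J}{N}\,W_{1}(\rho(s))\leq CJ\sqrt{\frac{\gamma}{N}}\,e^{\lambda s/2}\,,
\]
where the second step uses \eqref{eq:W1} and \eqref{eq:growth}. By this and \eqref{eq:drift}, both terms in \eqref{eq:compare} are at most $C\gamma J^{2}t^{2}e^{\lambda t}/N$. This proves \eqref{eq:main}.

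In terms of $\tau=Jt\sqrt{\kappa/N}$, the right hand side of \eqref{eq:main} is at most $C(\gamma/\kappa)(e^{C\tau}-1)$. So $D\geq D_{0}$ requires $C\tau\geq\log(1+cD_{0}\kappa/\gamma)$, and concavity of the logarithm gives $t\geq cD_{0}t_{*}$.

The parameter $\kappa$ is maximal for a pure state, but the bound still applies to pure states through their ensemble. If $\psi$ is drawn from any ensemble with density matrix $\rho$, then by linearity the average infidelity between the laboratory and the mean field state computed from $\rho$ is at most $D(t)/2$.

\section{Saturating the bound}

\subsection{Weakly polarized states}

To prove \eqref{eq:sharp} we take the laboratory to be a single spin pointing along $x$. Let $X,Y,Z$ be the sums of the Pauli matrices of the black hole. Its state is $\rho=\frac{1}{2}(\rho_{+}+\rho_{-})$, where $\rho_{\pm}$ is the product state with all Bloch vectors equal to $m(\pm\sin\alpha,0,\cos\alpha)$ and $m\leq\frac{1}{2}$. For these states
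\begin{equation}
\kappa\asymp1+m^{2}N\,,\qquad\gamma\asymp1+m^{2}N\sin^{2}\alpha\,.\label{eq:params}
\end{equation}
The first relation holds because $2^{N}\Tr\rho_{\pm}^{2}=(1+m^{2})^{N}$, and mixing lowers the purity by at most a factor of two. For the second, recenter a quadratic form about the Bloch vectors of $\rho_{\pm}$. Its quadratic, linear and constant parts have norms at most $CN$, $CN^{3/2}m\sin\alpha$ and $CN^{2}m^{2}\sin^{2}\alpha$. Conversely, $\sum_{j\neq k}\sigma_{j}^{x}\sigma_{k}^{x}$ has expectation value $N(N-1)m^{2}\sin^{2}\alpha$.

Put $\epsilon^{2}=4\gamma_{0}/\kappa_{0}$, and let $\epsilon_{0}$ be a small numerical constant to be fixed below. If $\epsilon>\epsilon_{0}$, then $\gamma_{0}\asymp\kappa_{0}$ and the black hole needs no dynamics of its own. Choose $\alpha=\pi/2$, $m^{2}=(\gamma_{0}-1)/4N$ and $H=(J/N)\,\sigma_{0}^{z}X$. The Bloch vector of the laboratory has length $|\langle\cos(2JtX/N)\rangle|$. Here $\langle X^{2}\rangle\asymp N\gamma_{0}$ and $\langle X^{4}\rangle\leq C\langle X^{2}\rangle^{2}$. Taylor's bound on the cosine shows that the length is at most $1-c$ when $Jt$ is a suitable small multiple of $\sqrt{N/\gamma_{0}}$. The trace distance to any pure state is at least one minus this length, so \eqref{eq:sharp} follows.

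\subsection{An unstable collective mode}

For $\epsilon\leq\epsilon_{0}$ choose $m^{2}=\kappa_{0}/4N$ and $\alpha^{2}=(\gamma_{0}-1)/m^{2}N$. With $Z_{0}=mN$ and $h=Jm$ we then have
\begin{equation}
\epsilon^{2}=\alpha^{2}+\frac{1}{m^{2}N}\,,\qquad N+\alpha^{2}Z_{0}^{2}=\epsilon^{2}Z_{0}^{2}\,,\qquad\frac{1}{m}+\alpha^{2}Z_{0}=\epsilon^{2}Z_{0}\,.\label{eq:eps}
\end{equation}
We place the black hole at the unstable point of a Lipkin-Meshkov-Glick Hamiltonian \cite{LMG}, and couple the laboratory to it by a small conditional rotation:
\[
H_{bh}=\frac{h}{2}\left(Z+\frac{X^{2}}{Z_{0}}\right),\qquad H=e^{-i\sigma_{0}^{z}X/2Z_{0}}\,H_{bh}\,e^{i\sigma_{0}^{z}X/2Z_{0}}\,.
\]
The rotation replaces $Z$ by $Z\cos(1/Z_{0})-\sigma_{0}^{z}Y\sin(1/Z_{0})$ and leaves $X$ unchanged. Since $h/Z_{0}=J/N$, the Hamiltonian is of the form \eqref{eq:model}.

Let $X(t)$ denote evolution under $H_{bh}$. The Bloch vector of the laboratory has length
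\begin{equation}
\ell(t)=\left|\left\langle e^{iX/2Z_{0}}\,e^{-iX(t)/Z_{0}}\,e^{iX/2Z_{0}}\right\rangle \right|\leq\left|\left\langle \cos\frac{X(t)}{Z_{0}}\right\rangle \right|+\epsilon\,.\label{eq:bloch}
\end{equation}
Dropping the outer factors costs at most $\Vert X\Vert_{\rho}/Z_{0}\leq\epsilon$. The sine has zero average because $\rho$ and $H_{bh}$ are invariant under rotation by $\pi$ about $z$. We must therefore show that $X(t)$ grows to order $Z_{0}$. As in proofs of nonlinear instability in plasmas and fluids \cite{GS,Grenier}, we do this by bounding the nonlinear terms at exactly the linear growth rate.

Both $H_{bh}$ and $\rho_{\pm}$ are block diagonal in multiplets of total spin $S$, and the distribution of $S$ does not depend on $\alpha$. Within a multiplet, label the states by $n=S-Z/2=0,1,\dots,2S$. Then
\begin{equation}
|\langle n+1|X|n\rangle|^{2}\leq2S(n+1)\,,\qquad X^{2}+Y^{2}\leq4S(2n+1)\,.\label{eq:ladder}
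\end{equation}
For $\alpha=0$ the state in each multiplet is diagonal, with weights proportional to $q^{n}$, where $q=(1-m)/(1+m)$. Thus $\langle n\rangle\leq1/2m$ and $\langle(n+1)^{3}\rangle\leq C/m^{3}$. In the full state with $\alpha=0$, the operator $Z$ has mean $Z_{0}$ and variance at most $N$, so $\langle|2S-Z_{0}|\rangle\leq\sqrt{N}+1/m\leq2\epsilon Z_{0}$. By Markov's inequality, the multiplets with
\begin{equation}
|2S-Z_{0}|\leq4\epsilon Z_{0}\label{eq:good}
\end{equation}
have total probability at least $\frac{1}{2}$. We fix one such multiplet and one of the states $\rho_{\pm}$. Until the last step, averages and norms refer to the corresponding normalized state.

We first bound the moment $G(n)=(n+5)^{3}$. Tilting the state by $\alpha$ is equivalent to replacing $n$ by $n\cos\alpha+S(1-\cos\alpha)\pm\frac{1}{2}X\sin\alpha$. By \eqref{eq:ladder} this is a tridiagonal matrix whose entries in row $n$ are at most $C(n+1+S\alpha^{2})$. Using \eqref{eq:eps}, the initial value is therefore $\langle G\rangle\leq C(\epsilon^{2}Z_{0})^{3}$.

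The off-diagonal elements of $H_{bh}$ connect $n$ with $n+2$. They are at most $\frac{1}{2}h_{S}\sqrt{(n+1)(n+2)}$, where $h_{S}=2hS/Z_{0}$. If $p_{n}$ are the diagonal elements of the evolving state, its $(n,n+2)$ element is at most $\sqrt{p_{n}p_{n+2}}$. Hence
\[
\frac{d\langle G\rangle}{dt}\leq\frac{h_{S}}{2}\sum_{n}\big(G(n+2)-G(n)\big)\big((n+1)p_{n}+(n+2)p_{n+2}\big)\leq6h_{S}\langle G\rangle\,.
\]
The last step uses $G(n+2)-G(n)\leq6(n+7)^{2}$, together with $(n+1)(n+7)^{2}\leq G(n)$ and $(n+2)(n+7)^{2}\leq G(n+2)$. By \eqref{eq:good}, $h_{S}\leq h(1+4\epsilon)$, and $\epsilon\log(1/\epsilon)$ is bounded. So for $ht\leq\log(1/\epsilon)$,
\begin{equation}
\langle G\rangle_{t}\leq C\left(\epsilon^{2}Z_{0}\,e^{2ht}\right)^{3}.\label{eq:moment}
\end{equation}

The Heisenberg equations are $\dot{X}=-hY$ and $\dot{Y}=-h(X+R)$, with $R=\{X,Z-Z_{0}\}/Z_{0}$. They integrate to
\begin{equation}
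X(t)=X\cosh ht-Y\sinh ht+h\int_{0}^{t}ds\,\sinh\big(h(t-s)\big)\,R(s)\,.\label{eq:Xt}
\end{equation}
We have $Z_{0}R=2X(Z-Z_{0})+2iY$ and $|Z-Z_{0}|\leq4\epsilon Z_{0}+2n$. From \eqref{eq:ladder}, \eqref{eq:moment} and H\"older's inequality,
\begin{equation}
\Vert R(s)\Vert\leq\frac{C}{\sqrt{Z_{0}}}\left\langle (n+5)(\epsilon Z_{0}+n+5)^{2}\right\rangle _{s}^{1/2}\leq CZ_{0}\left(\epsilon^{2}e^{hs}+\epsilon^{3}e^{3hs}\right).\label{eq:R}
\end{equation}

For the linear part of \eqref{eq:Xt}, consider first the untilted state. There $\langle Z\rangle=2S-2\langle n\rangle\geq Z_{0}/2$ for small $\epsilon$. The geometric weights give $\langle S_{-}S_{+}\rangle=q\langle S_{+}S_{-}\rangle$, and with $[S_{+},S_{-}]=Z$ this implies $\langle X^{2}\rangle=\langle Z\rangle/m\geq Z_{0}^{2}/2m^{2}N$. The anticommutator of any two of $X,Y,Z$ has zero average. Tilting replaces $X$ by $X\cos\alpha\pm Z\sin\alpha$, so
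\begin{equation}
\Vert X\cosh ht-Y\sinh ht\Vert^{2}\geq\cosh^{2}ht\left(\frac{Z_{0}^{2}\cos^{2}\alpha}{2m^{2}N}+\frac{Z_{0}^{2}\sin^{2}\alpha}{4}\right)\geq c\,\epsilon^{2}Z_{0}^{2}\,e^{2ht}\,.\label{eq:linear}
\end{equation}

Now choose $t$ so that $\epsilon e^{ht}=\eta$, with $\epsilon\leq\eta<1$. Combining \eqref{eq:Xt}, \eqref{eq:R} and \eqref{eq:linear},
\[
\frac{\Vert X(t)\Vert}{Z_{0}}\geq c_{1}\eta-C\left(\eta\,\epsilon\log\frac{1}{\epsilon}+\eta^{3}\right),
\]
with a numerical constant $c_{1}>0$. Fixing first $\eta$ and then $\epsilon_{0}$ small enough makes the right hand side at least $c_{1}\eta/2$.

In the multiplets \eqref{eq:good} we have $|X(t)|\leq2S\leq3Z_{0}/2$, and $|\cos u|\leq1-u^{2}/3$ for $|u|\leq3/2$. In the remaining multiplets we use $|\cos u|\leq1$. Averaging over multiplets and over $\rho_{\pm}$, \eqref{eq:bloch} becomes
\[
\ell(t)\leq1-\frac{c_{1}^{2}\eta^{2}}{24}+\epsilon\,.
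\]
After a last reduction of $\epsilon_{0}$ this is at most $1-c$. The time at which it holds satisfies
\[
t\leq\frac{1}{Jm}\log\frac{1}{\epsilon}=\frac{1}{J}\sqrt{\frac{N}{\kappa_{0}}}\,\log\frac{\kappa_{0}}{4\gamma_{0}}\leq Ct_{*}\,,
\]
which completes the proof of \eqref{eq:sharp}.

\subsection{Implications for black holes}

We adopt the identifications $N\sim S_{bh}$ and $J\sim kT_{bh}$ of \cite{LT17}. For typical young or old black holes, \eqref{eq:oldbh} and \eqref{eq:youngbh} show that the laboratory stays coherent for a time at least of order $\sqrt{S_{bh}}/kT_{bh}$. For a four-dimensional Schwarzschild black hole this is of order $M^{2}$ in Planck units. The same time was estimated in \cite{LT17} for detecting the dependence of the laboratory couplings on the microstate. At the scrambling time the trace distance is still at most of order $(\log S_{bh})^{2}/S_{bh}$. The requirement that mean field theory last until the laboratory reaches the singularity is thus met by a wide margin.

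The further proposal, that mean field theory fails when the singularity is reached, is not realized by typical states in any model \eqref{eq:model}. By \eqref{eq:tstar}, an error of order one within a time of order $J^{-1}\log N$ requires $\kappa\gtrsim N/(\log N)^{2}$. For states with bounded $\gamma$ it requires $\kappa\gtrsim N$. The examples above show that a logarithmic breakdown does occur for such states, which sit near an instability far from equilibrium. These conclusions rely on the normalization of the couplings. Pair couplings of order $N^{-1/2}$ are outside the class \eqref{eq:model}, and they can decohere the laboratory in a time of order one.

Finally, it was suggested in \cite{LT17} that a similar description of a de Sitter horizon of radius $L_{dS}$ would make local quantum mechanics fail after a time $L_{dS}\log L_{dS}$. Whether such a description exists is not known. If it does, and the horizon is in a typical state of a model \eqref{eq:model} with $J\sim1/L_{dS}$, then the failure is postponed to a time at least of order $L_{dS}\sqrt{S_{dS}}$.

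\end{document}
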